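\documentclass[11pt,a4paper,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\csp}[1]{\mathcal{C}_c(#1)}
\newcommand{\CrKS}[1]{C^*_{r,\mathrm{KS}}(#1)}
\newcommand{\CrAlt}[1]{C^*_{r,\mathrm{alt}}(#1)}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fEKS}{\mathfrak{E}_{\rm KS}}
\newcommand{\fEr}{\mathfrak{E}_{\rm r}}
\newcommand{\fEalt}{\mathfrak{E}_{\rm r}^{\rm alt}}
\newcommand{\ired}{\iota^{\rm red}_{\cA}}
\newcommand{\tph}{\tilde{\varphi}}

\begin{document}

\title[Wordingham's theorem for Fell bundles]{A short proof of Wordingham's theorem for Fell bundles over inverse semigroups}
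\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L55; Secondary 46L05, 20M18}
\keywords{Fell bundles, inverse semigroups, regular representation, cross sectional $C^*$-algebras}

\begin{abstract}
B\'edos and Norling showed that the left regular representation of the convolution algebra of a Fell bundle over an inverse semigroup is injective. We prove this by computing a single matrix coefficient. The same computation gives a short proof of their theorem comparing two reduced cross sectional $C^*$-algebras.
\end{abstract}

\maketitle

\section{Introduction}

Fell bundles over inverse semigroups go back to Sieben, and their full and reduced cross sectional $C^*$-algebras were constructed by Exel \cite{exel}. Exel obtains the reduced algebra $C^*_r(\cA)$ of a bundle $\cA=\{A_s\}_{s\in S}$ by extending pure states. Descriptions in terms of weak conditional expectations may be found in \cite{bem,bm}. In \cite{bn}, B\'edos and Norling took a different route, modelled on the crossed products of Khoshkam and Skandalis \cite{ks} (see \cite{sekiyama} for recent work on the latter). They defined a left regular representation $\Phi_\Lambda$ of the convolution algebra $\csp{\cA}$ on a family of Hilbert modules, and proved that $\Phi_\Lambda$ is injective for every $S$ and every $\cA$ \cite[Theorem 4.3]{bn}. This is an analogue of Wordingham's theorem for $\ell^1(S)$ \cite{wordingham}.

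The proof in \cite{bn} is patterned on Wordingham's. It derives a system of linear relations from $\Phi_\Lambda(g)=0$, using the inclusion maps of the bundle and the Cohen--Hewitt factorization theorem. It then regards these relations as statements about auxiliary vector-valued functions on semilattices, and solves them with a separating family of functionals. We know of no other proof in this generality.

Our main purpose is to show that all these steps can be omitted (see Section \ref{sec:regular}). If $t$ is maximal in the support of $g$ for the natural order of $S$, then $g(t)g(t)^*$ is a matrix coefficient of $\Phi_\Lambda(g)$, and so $\Phi_\Lambda(g)\neq0$. The ingredients have precedents. Our coefficient formula, which we prove directly, is a special case of \cite[Lemma 6.1]{bn}, used there only for the study of conditional expectations. A maximal element of a finite subset of a semilattice is chosen in \cite[Lemma 4.2]{bn}. For scalar coefficients, triangularity with respect to the natural order is a familiar device, and it underlies Steinberg's description of an inverse semigroup algebra as a groupoid algebra \cite[Theorem 6.3]{steinberg}. The simplification comes from choosing the maximal element at the outset, in $S$ itself. We also add a separate argument which extends the theorem to summable sections.

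B\'edos and Norling went on to define a second reduced algebra $\CrAlt{\cA}$ from $\Phi_\Lambda$. For $E^*$-unitary $S$, with trivial fibre over a zero element, they showed that it maps onto $C^*_r(\cA)$ and characterized when this map is injective \cite[Theorem 7.4]{bn}. In Section \ref{sec:comparison} we recover this result from the same coefficient formula, which exhibits Exel's functionals as limits of vector functionals of $\Phi_\Lambda$. The surjection then exists without any hypothesis on $S$, and the analysis of irreducible representations in \cite[Section 5]{bn} and the faithfulness argument of \cite[Proposition 6.6]{bn} are not needed. We take only definitions from \cite{bn}, whose statements are numbered here as in the preprint of November 2016.

\section{Preliminaries}

Throughout, $S$ is an inverse semigroup and $E$ is its semilattice of idempotents; our reference is \cite{lawson}. The natural partial order on $S$ is given by
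\[
t\leq u\iff t=tt^*u\iff t=ut^*t .
\]
It is preserved by products and by the involution. In particular, $t\leq u$ implies $ut^*=tt^*\leq uu^*$. For $e\in E$ we write $S_e=\{s\in S:s^*s=e\}$.

For $u\in S$, the map $s\mapsto us$ is a bijection from $\{s\in S_e:ss^*\leq u^*u\}$ onto $\{v\in S_e:vv^*\leq uu^*\}$, with inverse $v\mapsto u^*v$. These partial bijections form an action of $S$ on $S_e$, the restriction of the Wagner--Preston action.

We call $S$ \emph{$E^*$-unitary} if an idempotent lying below an element of $S\setminus E$ is necessarily a zero of $S$. This condition plays no role before \ref{sub:unitary}.

\section{Fell bundles over inverse semigroups}

\subsection{}
A \emph{Fell bundle} $\cA=\{A_s\}_{s\in S}$ \cite{exel} consists of Banach spaces $A_s$, with associative bilinear products $A_s\times A_t\to A_{st}$ and conjugate linear isometries $*:A_s\to A_{s^*}$ such that
\[
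a^{**}=a,\quad (ab)^*=b^*a^*,\quad \|ab\|\leq\|a\|\|b\|,\quad \|a^*a\|=\|a\|^2,\quad a^*a\geq0 .
\]
Here positivity refers to the $C^*$-algebra $A_{s^*s}$, for $a\in A_s$. One is also given linear isometries $j_{t,s}:A_s\to A_t$ for $s\leq t$, compatible with composition, products and involution, with $j_{s,s}$ the identity. Each $A_s$ is a right Hilbert $A_{s^*s}$-module with $\langle a,b\rangle=a^*b$. We fix such a bundle, which need not be saturated.

The finitely supported sections $g=\sum_u g(u)\delta_u$, with $g(u)\in A_u$, form a $*$-algebra $\csp{\cA}$ in which $(a\delta_s)(b\delta_t)=ab\,\delta_{st}$ and $(a\delta_s)^*=a^*\delta_{s^*}$.

\subsection{}\label{sub:exel}
The following material from \cite{exel} is used only in Section \ref{sec:comparison}. The elements $a\delta_s-j_{t,s}(a)\delta_t$, for $s\leq t$ and $a\in A_s$, span a selfadjoint ideal $\cN_\cA$ of $\csp{\cA}$. The full algebra $C^*(\cA)$ is the enveloping $C^*$-algebra of $\csp{\cA}/\cN_\cA$. Let $\cE=\{A_e\}_{e\in E}$ be the restricted bundle, and let $\iota:\csp{\cE}\to C^*(\cE)$ be the canonical map.

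Let $\varphi$ be a pure state of $C^*(\cE)$. Put $\varphi_e(a)=\varphi(\iota(a\delta_e))$ for $a\in A_e$, and $F_\varphi=\{e\in E:\varphi_e\neq0\}$. By \cite[Sections 6 and 7, especially Proposition 7.4]{exel}, the set $F_\varphi$ is directed downwards, and the iterated limit
\begin{equation}\label{eq:state}
\tph(g)=\lim_{e\in F_\varphi}\ \lim_i\ \varphi_e\Big(\sum_{u\geq e}w^e_i\,g(u)\,w^e_i\Big)
\end{equation}
exists for $g\in\csp{\cA}$, where $(w_i^e)_i$ is an approximate unit of $A_e$. It defines a positive functional $\tph$ which vanishes on $\cN_\cA$ and agrees with $\varphi\circ\iota$ on $\csp{\cE}$. Let $\Upsilon_{\tph}$ be its GNS representation, acting by left multiplication on the Hausdorff completion of $\csp{\cA}$ for the form $\tph(h^*g)$. By definition, $C^*_r(\cA)$ is the Hausdorff completion of $\csp{\cA}$ for the seminorm $\sup_\varphi\|\Upsilon_{\tph}(g)\|$. We denote the canonical map by $\ired:\csp{\cA}\to C^*_r(\cA)$. It vanishes on $\cN_\cA$, because each $\tph$ vanishes on this ideal.

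\section{The left regular representation of $\csp{\cA}$}\label{sec:regular}

\subsection{}
We first recall the definition from \cite{bn}. For $e\in E$, let $X_e$ be the direct sum of the Hilbert $A_e$-modules $A_s$, $s\in S_e$. We write $c\,\varepsilon_s$ for the vector whose only possibly non-zero coordinate is $c\in A_s$. For $g\in\csp{\cA}$, $\xi\in X_e$ and $v\in S_e$, set
\begin{equation}\label{eq:regular}
\big(\Phi_e(g)\xi\big)(v)=\sum_{u\in S,\ vv^*\leq uu^*}g(u)\,\xi(u^*v).
\end{equation}
Thus $\Phi_e(a\delta_u)$ moves the summands of $X_e$ along the partial bijection $s\mapsto us$, acting on each by left multiplication by $a$. These maps $A_s\to A_{us}$ have norm at most $\|a\|$, and their adjoints are given by left multiplication by $a^*$. As the partial bijections form an action, $\Phi_e$ is a $*$-homomorphism into the algebra $\mathcal{L}(X_e)$ of adjointable operators. The \emph{left regular representation} is
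\[
\Phi_\Lambda=(\Phi_e)_{e\in E}:\csp{\cA}\to\prod_{e\in E}\mathcal{L}(X_e).
\]

\subsection{}
Note that for $t\in S$ and $e=tt^*$, both $t^*$ and $e$ belong to $S_e$.

\begin{lemma}\label{lem:coeff}
Let $g\in\csp{\cA}$, $t\in S$, $e=tt^*$ and $c\in A_{t^*}$. Then
\[
\big(\Phi_e(g)(c\,\varepsilon_{t^*})\big)(e)=\sum_{u\geq t}g(u)\,c .
\]
\end{lemma}

\begin{proof}
Take $\xi=c\,\varepsilon_{t^*}$ and $v=e$ in \eqref{eq:regular}. The term indexed by $u$ vanishes unless $u^*e=t^*$, that is, $tt^*u=t$, which says that $u\geq t$. If $u\geq t$, then $e\leq uu^*$, so this term is present and equals $g(u)c$.
\end{proof}

\begin{theorem}\label{thm:main}
For every Fell bundle $\cA$ over an inverse semigroup, the left regular representation $\Phi_\Lambda$ of $\csp{\cA}$ is injective.
\end{theorem}

\begin{proof}
Let $g\neq0$, and choose a maximal element $t$ of the finite set $\{u\in S:g(u)\neq0\}$. For $c=g(t)^*$, the sum in Lemma \ref{lem:coeff} reduces to $g(t)g(t)^*$, which has norm $\|g(t)\|^2>0$. Hence $\Phi_{tt^*}(g)\neq0$.
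\end{proof}

\subsection{}
Theorem \ref{thm:main} is the full statement of \cite[Theorem 4.3]{bn}. Wordingham's scalar theorem also covers summable functions, whose supports may have no maximal element. For completeness we treat this case too; it is not used later. As in \cite{wordingham}, the argument passes through the idempotents $u^*u$, and its last step amounts to the semisimplicity of the $\ell^1$-algebra of a semilattice (cf.\ \cite{hz}). Since $\|\Phi_\Lambda(g)\|\leq\sum_u\|g(u)\|$, both $\Phi_\Lambda$ and Lemma \ref{lem:coeff} extend by continuity to the space $\ell^1(\cA)$ of absolutely summable sections.

\begin{proposition}
The map $\Phi_\Lambda$ is injective on $\ell^1(\cA)$.
\end{proposition}

\begin{proof}
Assume $\Phi_\Lambda(g)=0$ and fix $t\in S$. Put $c=g(t)^*$ and $P=\{u:u\geq t\}$. Call $Y\subset P$ \emph{null} if $\sum_{u\in Y}g(u)c=0$ in $A_{tt^*}$. We must show that $\{t\}$ is null. By absolute summability, disjoint unions and directed unions of null sets are null.

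For $v\in P$, the isometry $j_{vv^*,tt^*}$ takes $\sum_{u\geq v}g(u)c$ to $\sum_{u\geq v}g(u)j_{v^*,t^*}(c)$, which is $0$ by Lemma \ref{lem:coeff}. So $\{u:u\geq v\}$ is null, and in particular $P$ is null. For an idempotent $f\geq t^*t$, the set $P_f=\{u\in P:u^*u\geq f\}$ is the disjoint union of the sets $\{u:u\geq v\}$ with $v\in P\cap S_f$, the element $v$ being $uf$. Hence $P_f$ is null.

Let $K\subset P\setminus\{t\}$ be finite and non-empty. Then $\bigcap_{k\in K}P_{k^*k}$ is the union of those $P_f$ for which $f\geq k^*k$ for all $k\in K$. This union is directed, as $P_f\cup P_{f'}\subset P_{ff'}$, so it is null. By inclusion--exclusion, $P\setminus\bigcup_{k\in K}P_{k^*k}$ is null. This set misses $K$. It contains $t$, since $t^*t\geq k^*k$ and $k\geq t$ would give $k=kt^*t=t$. Letting $K$ increase to $P\setminus\{t\}$, we conclude that $\{t\}$ is null.
\end{proof}

\section{Comparison of the reduced cross sectional $C^*$-algebras}\label{sec:comparison}

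\subsection{}
Following \cite{bn}, let $\CrKS{\cA}$ and $\cI_\cA$ be the closures of $\Phi_\Lambda(\csp{\cA})$ and $\Phi_\Lambda(\cN_\cA)$ respectively, and put
\[
\CrAlt{\cA}=\CrKS{\cA}/\cI_\cA ,
\]
with quotient map $q_\cA$. The maps $q_\cA\circ\Phi_\Lambda$ and $\ired$ induce surjections $\Psi_{\Lambda^{\rm alt}}:C^*(\cA)\to\CrAlt{\cA}$ and $\Psi_{\Pi^{\rm red}}:C^*(\cA)\to C^*_r(\cA)$. We write $\Phi^\cE_\Lambda$ for the left regular representation of $\csp{\cE}$.

\begin{proposition}\label{prop:surj}
For $g\in\csp{\cA}$ and every pure state $\varphi$ of $C^*(\cE)$,
\begin{equation}\label{eq:ineq}
|\tph(g)|\leq\|\ired(g)\|\leq\|\Phi_\Lambda(g)\|.
\end{equation}
There is a surjective $*$-homomorphism $\Psi':\CrAlt{\cA}\to C^*_r(\cA)$ such that $\Psi'\circ q_\cA\circ\Phi_\Lambda=\ired$, or equivalently $\Psi'\circ\Psi_{\Lambda^{\rm alt}}=\Psi_{\Pi^{\rm red}}$.
\end{proposition}

\begin{proof}
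By Lemma \ref{lem:coeff} with $t=e$, the sum in \eqref{eq:state} equals
\[
\big\langle w_i^e\varepsilon_e,\ \Phi_e(g)(w_i^e\varepsilon_e)\big\rangle ,
\]
so $|\tph(g)|\leq\|\Phi_\Lambda(g)\|$. Hence $\tph=\varphi'\circ\Phi_\Lambda$ for a positive functional $\varphi'$ of norm at most $1$ on $\CrKS{\cA}$. As $\Phi_\Lambda$ has dense range, $\Upsilon_{\tph}$ is unitarily equivalent to $\pi_{\varphi'}\circ\Phi_\Lambda$, where $\pi_{\varphi'}$ is the GNS representation of $\varphi'$. Therefore $|\tph(g)|\leq\|\Upsilon_{\tph}(g)\|\leq\|\Phi_\Lambda(g)\|$, which gives \eqref{eq:ineq}. Thus $\ired$ factors through $\CrKS{\cA}$, and since it vanishes on $\cN_\cA$, also through $\CrAlt{\cA}$.
\end{proof}

\begin{corollary}\label{cor:diag}
We have $\|\iota(x)\|=\|\ired(x)\|=\|q_\cA(\Phi_\Lambda(x))\|$ for $x\in\csp{\cE}$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:surj} and the universal property of $C^*(\cE)$,
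\[
\|\iota(x)\|^2=\sup_\varphi\tph(x^*x)\leq\|\ired(x)\|^2\leq\|q_\cA(\Phi_\Lambda(x))\|^2\leq\|\iota(x)\|^2.\qedhere
\]
\end{proof}

We may therefore regard $C^*(\cE)$ as a $C^*$-subalgebra of both $\CrAlt{\cA}$ and $C^*_r(\cA)$, on which $\Psi'$ is the identity. The case $\cA=\cE$ identifies $\CrAlt{\cE}$ with $C^*(\cE)$, so that $q_\cE\circ\Phi^\cE_\Lambda=\iota$.

\subsection{}\label{sub:unitary}
{\it From now on, $S$ is $E^*$-unitary, and $A_0=\{0\}$ if $S$ has a zero.} Thus
\begin{equation}\label{eq:unitary}
f\in E,\quad u\in S\setminus E,\quad f\leq u\quad\Longrightarrow\quad f=0\ \text{ and }\ A_f=\{0\}.
\end{equation}
Let $\fE:\csp{\cA}\to\csp{\cE}$ be the map restricting a section to $E$. By \eqref{eq:unitary}, only idempotents $u$ contribute to \eqref{eq:state}, so $\tph=\varphi\circ\iota\circ\fE$. For $g\in\csp{\cA}$, $x\in\csp{\cE}$ and $h=b\delta_s$ with $b\in A_s$, we also have
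\begin{equation}\label{eq:module}
\fE(xg)=x\,\fE(g),\qquad \fE(h^*gh)=h^*\fE(g)h .
\end{equation}
It suffices to check this for $g=a\delta_u$, and it is clear when $u\in E$. Let $u\notin E$. If $e\in E$ and $eu$ is idempotent, then $eu=0$ by \eqref{eq:unitary}. If $s^*us$ is idempotent, then $ss^*uss^*$ is an idempotent below $u$, whence $s^*us=0$. So all terms in \eqref{eq:module} vanish in this case.

The next statement is \cite[Proposition 7.3]{bn}; see also \cite{bem} for saturated bundles. The use of the second identity in \eqref{eq:module} follows \cite[Lemma 6.8]{bn}.

\begin{proposition}\label{prop:exp}
There is a faithful conditional expectation $\fEr$ from $C^*_r(\cA)$ onto $C^*(\cE)$ with $\fEr\circ\ired=\iota\circ\fE$.
\end{proposition}

\begin{proof}
Let $g\in\csp{\cA}$ and $x=\fE(g)$. Since $\fE(x^*g)=x^*x$, \eqref{eq:ineq} and Corollary \ref{cor:diag} give
\[
\|\iota(x)\|^2=\sup_\varphi\tph(x^*g)\leq\|\iota(x)\|\,\|\ired(g)\| .
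\]
Thus $\fE$ induces a contractive projection $\fEr$ of $C^*_r(\cA)$ onto $C^*(\cE)$. By Tomiyama's theorem \cite[Theorem II.6.10.2]{blackadar}, a contractive projection onto a $C^*$-subalgebra is a conditional expectation.

The set $L=\{T:\fEr(T^*T)=0\}$ is a linear subspace. By \eqref{eq:module} and continuity, it is stable under right multiplication by each $\ired(b\delta_s)$, hence by $H=\ired(h)$ for every $h\in\csp{\cA}$. Extend $\Upsilon_{\tph}$ to $C^*_r(\cA)$, and let $\widehat h$ be the vector defined by $h$ in its Hilbert space. For $T\in L$ we get
\[
\|\Upsilon_{\tph}(T)\widehat h\|^2=\varphi\big(\fEr((TH)^*TH)\big)=0 .
\]
As $h$ and $\varphi$ are arbitrary, $T=0$.
\end{proof}

For $T=(T_e)_{e\in E}\in\CrKS{\cA}$, let $\fEKS(T)\in\prod_e\mathcal{L}(A_e)$ be obtained by compressing each $T_e$ to the summand $A_e$ of $X_e$. By Lemma \ref{lem:coeff}, the compression of $\Phi_e(g)$ is $c\mapsto\sum_{u\geq e}g(u)c$, and by \eqref{eq:unitary} only idempotents $u$ contribute. Hence $\fEKS\circ\Phi_\Lambda=\Phi^\cE_\Lambda\circ\fE$, and $\fEKS$ is a contraction into $\CrKS{\cE}$. As in \cite{bn}, put
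\[
\cJ_\cA=\{T\in\CrKS{\cA}:\fEKS(T^*T)\in\cI_\cE\}.
\]
Together with Proposition \ref{prop:surj}, the following gives \cite[Theorem 7.4]{bn}.

\begin{theorem}
The map $\fEalt=\fEr\circ\Psi'$ is a conditional expectation from $\CrAlt{\cA}$ onto $\CrAlt{\cE}=C^*(\cE)$, and
\begin{equation}\label{eq:canonical}
\fEalt\circ q_\cA\circ\Phi_\Lambda=q_\cE\circ\Phi^\cE_\Lambda\circ\fE .
\end{equation}
Moreover, $\cJ_\cA$ is the kernel of $\Psi'\circ q_\cA$, and the following are equivalent:
\begin{itemize}
\item[(i)] $\Psi'$ is an isomorphism;
\item[(ii)] $\cI_\cA=\cJ_\cA$;
\item[(iii)] $\fEalt$ is faithful.
\end{itemize}
\end{theorem}

\begin{proof}
Since $\Psi'$ is the identity on $C^*(\cE)$, the map $\fEalt$ is a conditional expectation. Both sides of \eqref{eq:canonical} equal $\iota\circ\fE$. As $\fEr$ is faithful, $\fEalt(y^*y)=0$ if and only if $\Psi'(y)=0$, so (i) and (iii) are equivalent. By \eqref{eq:canonical} and density, $\fEalt\circ q_\cA=q_\cE\circ\fEKS$. Taking $y=q_\cA(T)$, we see that $T\in\cJ_\cA$ if and only if $\Psi'(q_\cA(T))=0$. Since $q_\cA$ is surjective with kernel $\cI_\cA$, (i) and (ii) are equivalent.
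\end{proof}

\end{document}
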